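\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\mmod}{mod}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\bi}{\mathbf i}
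\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\om}{\omega}
\newcommand{\be}{\beta}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ts}{\otimes}

\begin{document}
\title{Global dimension of geometric stability conditions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy proved that special geometric stability conditions on a surface with nef anticanonical bundle have global dimension $2$. We study all geometric stability conditions on such a surface. Those of global dimension $2$ form a contractible space, which is the whole geometric chamber only if the canonical class $K$ is numerically trivial. We give a numerical condition for global dimension $2$ that is weaker than being special, and that is also necessary if $K^2=0$. We then settle Mozgovoy's conjecture on the compatibility of geometric stability data with the stability data of a quiver with potential. It fails for special stability conditions, already on $\bP^1\times\bP^1$. For geometric stability conditions of global dimension $2$ it holds on every del Pezzo surface, and we determine exactly when it holds on a weak del Pezzo surface.
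\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Bridgeland stability condition $\si$ on a triangulated category \cite{Bri07} assigns a real phase to each of its semistable objects. Its global dimension \cite{IQ,Qiu} is the supremum of $\phi(F)-\phi(E)$ over the semistable objects with $\Hom(E,F)\ne0$. On a smooth projective surface $X$, the value $2$ has an enumerative meaning. If $\gldim\si\le2$, then the motivic classes of the stacks of semistable objects obey the wall-crossing formula of Kontsevich and Soibelman \cite{KS}, although the category is not $3$-Calabi--Yau \cite[\S5]{Moz}.
\medskip

A stability condition on $X$ is called geometric if the sheaves $\cO_x$ are stable and have a common phase. Up to the action of $\widetilde\GL{}_2^+(\bR)$, it is one of the stability conditions $\si_{\be,\om,a}$ with central charge
\[
Z=a\ch_0-\ch_2^\be+\bi\,\om\ch_1^\be,
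\]
where $\be,\om$ are real divisors, $\om$ is ample and $a\in\bR$. It is called special if $a>0$. The main theorem of \cite{Moz} says that special geometric stability conditions have global dimension~$2$ when the anticanonical class $-K$ is nef. Its predecessors are a lemma of Bayer, used by Li and Zhao \cite{LZ}, and the computation by Fan, Li, Liu and Qiu of the global dimension on the principal component of the stability space of $\bP^2$ \cite{FLLQ}.

The vanishing behind these results is now called the Bayer property \cite{Li}. Wu and Zhang used it to construct a stability condition of global dimension $n$ on every Fano $n$-fold \cite{WZ}. In another direction, Fu, Li and Zhao \cite{FLZ} (for Picard rank one) and Dell \cite{Dell} described the space $\Geo(X)$ of all geometric stability conditions on a surface, and Rekuski showed that it is contractible \cite{Rek}. This space is often larger than its special part. Apart from $\bP^2$ and the surfaces with $K\equiv0$, the global dimension on the remaining part does not seem to have been studied. In this paper we will investigate the space
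\[
\Geo_2(X)=\{\si\in\Geo(X):\gldim\si=2\}.
\]
If $K\equiv0$, it equals $\Geo(X)$. For the rest of the introduction, let $-K$ be nef and $K\not\equiv0$.
\medskip

We begin by weakening the hypothesis $a>0$. Consider the seminorm on real divisors given by $\|x\|^2=2(Kx)(\om x)/(K\om)-x^2$, and let
\begin{equation}\label{D}
D(\be,\om)=\inf_M\left(\Big\|\frac{c_1(M)}{r(M)}-\be\Big\|^2+\frac{\Delta(M)}{r(M)^2}\right)\ge0,
\end{equation}
where $M$ runs over the $\mu_\om$-stable sheaves, $r$ is the rank and $\Delta$ is the discriminant. We will prove in Theorem~\ref{th:main1} that
\[
2a+D(\be,\om)\ge0\quad\Longrightarrow\quad\gldim\si_{\be,\om,a}=2,
\]
and that the converse holds if $K^2=0$. On a rational surface we have $D(\be,\om)>0$ for every $\om$ and general $\be$, so the range of \cite{Moz} is strictly enlarged for every polarization. On an irrational surface we have $D=0$, and the exact condition is $a\ge0$. These statements come from a vanishing theorem that is valid for any nef line bundle on any surface (Theorem~\ref{th:vanish}).
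\medskip

Next we consider the whole geometric chamber. We will show that the global dimension is a weakly decreasing function of $a$ (Theorem~\ref{th:monotone}). It follows that $\Geo_2(X)$ is contractible. It is never equal to $\Geo(X)$ (Theorem~\ref{th:main2}). If $X$ contains a smooth connected anticanonical curve $\iota:C\to X$, as every weak del Pezzo surface does, then for all $\si\in\Geo(X)$ we obtain the formula (Theorem~\ref{th:formula})
\begin{equation}\label{formula}
\gldim\si=2+\max\Big\{0,\ \sup_G\big(\phi^+(\iota_*G)-\phi^-(\iota_*G\ts\cO(C))\big)\Big\},
\end{equation}
where $G$ runs over the stable vector bundles on the elliptic curve $C$.
\medskip

Our last topic is the conjecture of \cite[\S1]{Moz}. Let $T$ be the direct sum of a full strong exceptional collection of vector bundles whose pullback to the total space of the canonical bundle is tilting. The algebra $\Lambda=\End(T)^{\rm op}$ is the partial Jacobian algebra of a quiver with potential $(Q,W)$. The conjecture asks for a special geometric stability condition whose heart is $\mmod\Lambda$ and whose stability data agree with those of $(Q,W)$. It was proved in \cite{Moz} for the Beilinson collection on $\bP^2$. For particular collections on surfaces of Picard rank at most two, quiver hearts had been related to geometric stability conditions in \cite{ABCH,AM,Bou}.

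We will see that the conjecture is false as stated, even for the square quiver of $\bP^1\times\bP^1$ (Example~\ref{ex:F0}). It becomes true, for every such $T$ on every del Pezzo surface, once the special locus is replaced by $\Geo_2(X)$ (Theorems~\ref{th:main3} and~\ref{th:compat}). Since $\Geo_2(X)$ is path-connected, the intended consequence of the conjecture holds: the invariants of $(Q,W)$ determine the stability data of all special geometric stability conditions. On a weak del Pezzo surface, the corrected conjecture holds if and only if some ample $\om$ satisfies
\begin{equation}\label{star}
\mu_\om^+(T)-\mu_\om^-(T)<-K\om .
\end{equation}
This condition can fail, but it can always be achieved by passing to another thread of the same helix. The stability condition is built from a Perron--Frobenius eigenvector, and its global dimension is computed by \eqref{formula}.

One question is left open. For $K^2>0$ the criterion provided by \eqref{formula} is exact, but we do not turn it into a description of $\Geo_2(X)$ in terms of Chern characters alone.

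\subsection*{Plan of the paper}
In \S\ref{sec:geo} we recall the classification of geometric stability conditions and two deformation results from \cite{Moz}. In \S\ref{sec:vanish} we prove a Bogomolov-type inequality and the numerical criterion. In \S\ref{sec:gldim} we use an anticanonical curve to study the global dimension on $\Geo(X)$. In \S\ref{sec:quiver} we construct stability conditions of global dimension $2$ with a given quiver heart and compare the two kinds of stability data.

\section{Geometric stability conditions}\label{sec:geo}

\subsection{Conventions}
Let $X$ be a smooth connected projective surface over $\bC$, with canonical class $K$. All stability conditions on $D^b(\Coh X)$ satisfy the support property with respect to the numerical Grothendieck group. We write $\phi^\pm(E)$ for the extreme phases of the Harder--Narasimhan (HN) factors of $E$. A line bundle and its class in the N\'eron--Severi lattice $N^1(X)$ are denoted by the same letter. We put
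\[
r=\ch_0,\qquad \ch^\be=e^{-\be}\ch,\qquad \Delta=c_1^2-2r\ch_2,\qquad \mu_\om=\om c_1/r .
\]
Slope-semistable sheaves are torsion-free by definition, and they satisfy the Bogomolov inequality $\Delta\ge0$. The extreme slopes of the HN factors of a sheaf are denoted by $\mu_\om^\pm$. By the Riemann--Roch theorem,
\begin{equation}\label{skew}
\chi(E,F)-\chi(F,E)=K\big(r(F)c_1(E)-r(E)c_1(F)\big).
\end{equation}

\subsection{The geometric chamber}
By a \emph{charge} we mean a pair of linear forms
\begin{equation}
f=\ch_2^\be-ar,\qquad g=\om c_1-br,
\end{equation}
where $\be,\om\in N^1(X)_\bR$, the class $\om$ is ample, and $a,b\in\bR$. Let
\[
\cA=\cA_{\om,b}=\langle\Coh_{\om,\le b}[1],\Coh_{\om,>b}\rangle
\]
be the tilt of $\Coh X$ at the slope $b$, and let $\si(f,g)=(-f+\bi g,\cA)$.

\begin{theorem}[See {\cite[\S5]{Dell}}]\label{th:dell}
The pair $\si(f,g)$ is a geometric stability condition if and only if there is $\eps>0$ such that $f(M)\le-\eps r(M)$ for all $\mu_\om$-semistable sheaves $M$ with $|\mu_\om(M)-b|<\eps$. Every geometric stability condition is obtained from a unique $\si(f,g)$ by the action of a unique element of $\bC$. This gives a homeomorphism from $\Geo(X)$ to the product of $\bC$ and the set of such charges.
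\end{theorem}

This set of charges is open, since being geometric is an open condition \cite[\S6.4]{Moz}. Replacing $f$ by $f-tg$ does not change the $\widetilde\GL{}_2^+(\bR)$-orbit. In this way we can arrange that $b=\om\be$, and then we write $\si(f,g)=\si_{\be,\om,a}$. The normalization replaces $a$ by
\begin{equation}\label{normal}
a-\frac{(b-\om\be)^2}{2\om^2},
\end{equation}
and $\si(f,g)$ is special if and only if this number is positive.

The phase of $0\ne E\in\cA$ is an increasing function of its slope $\nu(E)=f(E)/g(E)$, which takes values in $(-\infty,+\infty]$. We write $\nu^\pm(E)$ for the extreme slopes of the HN factors. A subobject in $\cA$ of a sheaf is a sheaf, so a quotient in $\cA$ of a torsion sheaf has rank $\le0$. If $E\in\cA$ and $g(E)=0$, then $H^0(E)$ has finite length. In this case $r(E)\le0$, with equality only if $E=H^0(E)$.

\begin{lemma}\label{lm:bounded}
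Let $c>0$, and let $(\om,\be,a)$ stay in a compact set on which $\om^2>0$. Then $c_1(M)/r(M)$ is uniformly bounded for ample $\om$ and $\mu_\om$-semistable sheaves $M$ with $|\mu_\om(M)|\le c$ and $f(M)\ge-c\,r(M)$.
\end{lemma}
\begin{proof}
Let $x=c_1(M)/r(M)-\be$. Then $\om x$ is bounded, and $x^2\ge2(a-c)$ by the Bogomolov inequality. Now apply the Hodge index theorem.
\end{proof}

\subsection{Twists and global dimension}
For a line bundle $L$ and $\si\in\Geo(X)$, we define
\[
\delta_L(\si)=\sup\{\phi(E)-\phi(F): E,F\text{ semistable},\ \Hom(E\ts L,F)\ne0\}.
\]
Taking $E=F=\cO_x$ shows that $\delta_L(\si)\ge0$. By Serre duality,
\begin{equation}\label{serre}
\gldim\si=2+\delta_{-K}(\si).
\end{equation}
Using HN filtrations, we can also write
\begin{equation}\label{delta}
\delta_L(\si)=\sup_{E\ne0}\big(\phi^-(E)-\phi^-(E\ts L)\big)
=\sup_{F\ne0}\big(\phi^+(F\ts L^{-1})-\phi^+(F)\big).
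\end{equation}
Hence $\delta_L$ is continuous. It is invariant under $\bC$. The equation $\delta_L(\si)=0$, which is the Bayer property of \cite{Li}, is invariant under $\widetilde\GL{}_2^+(\bR)$. Numerically trivial line bundles preserve $\si(f,g)$, so $\delta_L$ depends only on the numerical class of $L$. In particular, $\Geo_2(X)=\Geo(X)$ if $K\equiv0$.

\begin{theorem}[See {\cite[\S3.7, \S3.5]{Moz}}]\label{th:tools}
Let $(\si_t)_{t\in[0,1]}$ be a continuous family of stability conditions with central charges $Z_t$.
\begin{enumerate}
\item Assume that $Z_t$ is differentiable in $t$ and $\operatorname{Im}(Z'_t(E)\bar Z_t(E))\le0$ for all $t$ and all $\si_t$-stable $E$. Then $\phi_t^\pm(E)$ is weakly decreasing in $t$ for every $E\ne0$.
\item Let $q$ be a quadratic form that is negative semi-definite on every $\Ker Z_t$. If $q\ge0$ on $\si_0$-semistable objects, then $q\ge0$ on $\si_t$-semistable objects for all $t$.
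\end{enumerate}
\end{theorem}

\section{Vanishing results}\label{sec:vanish}

Let $L\not\equiv0$ be a nef line bundle and $(f,g)$ be a charge. We put $k=L^2\ge0$ and $m=L\om>0$. Given $\kappa\in\bR$, we define a linear form and a quadratic form by
\begin{equation}\label{q}
e=L\ch_1^\be-\kappa r,\qquad q=eg-mrf .
\end{equation}
For $\kappa=a=0$ and $b=\om\be$, this is the quadratic form introduced in \cite[\S6.7]{Moz}.

\subsection{A Bogomolov-type inequality}

\begin{lemma}\label{lm:bog}
Assume that $q\ge0$ on $\mu_\om$-stable sheaves. Then
\begin{enumerate}
\item $q\ge0$ on $\mu_\om$-semistable sheaves.
\item $\si(f-\eps r,g)$ is a geometric stability condition for every $\eps>0$.
\item If $\si=\si(f,g)$ is a geometric stability condition, then $q\ge0$ on $\si$-semistable objects.
\end{enumerate}
\end{lemma}
\begin{proof}
For a sheaf $M$ of positive rank, the inequality $q(M)\ge0$ reads
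\begin{equation}\label{lin}
mf(M)\le(\mu_\om(M)-b)\,e(M).
\end{equation}
It is additive on sheaves of a fixed slope, which proves (1). If $M$ is semistable with $|\mu_\om(M)-b|\le1$ and $f(M)\ge0$, then $e(M)/r(M)$ is bounded by Lemma~\ref{lm:bounded}. Hence (2) follows from \eqref{lin} and Theorem~\ref{th:dell}.

Let $E\in\cA$ be $\si$-semistable. If $g(E)=0$, then $r(E)\le0<f(E)$ and $q(E)\ge0$. Otherwise we replace $(f,e)$ by $(f-\nu(E)g,\ e-m\nu(E)r)$, which does not change $q$. Now $f(E)=0$, and $f$ is non-negative on quotients and non-positive on subobjects of $E$. We have to show that $e(E)\ge0$.

Let $U_1,\dots,U_s$ be the $\mu_\om$-HN factors of $H^0(E)$ modulo torsion, and let $u_j=1/(\mu_\om(U_j)-b)$ and $u_0=0$. Then $u_0<u_1<\dots<u_s$. As $L$ is nef, $e\ge0$ on torsion sheaves. Therefore \eqref{lin} gives
\[
e(H^0E)\ge m\sum_ju_jf(U_j)=m\sum_j(u_j-u_{j-1})\big(f(U_j)+\dots+f(U_s)\big)\ge0,
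\]
because $[U_j]+\dots+[U_s]$ is the class of a quotient of $E$.

Let $V_1,\dots,V_t$ be the $\mu_\om$-HN factors of $H^{-1}(E)$. Their slopes are less than $b$, since $E$ has no subobject of phase $1$. Let $v_j=1/(b-\mu_\om(V_j))$ and $v_{t+1}=0$, so that $v_1>\dots>v_{t+1}$. Then
\[
-e(H^{-1}E)\ge m\sum_jv_jf(V_j)=m\sum_j(v_j-v_{j+1})\big(f(V_1)+\dots+f(V_j)\big)\ge0,
\]
because $-[V_1]-\dots-[V_j]$ is the class of a subobject of $E$. Adding the two inequalities, we get $e(E)\ge0$.
\end{proof}

\subsection{Twists by nef line bundles}
As in \cite[\S7.1]{Moz}, we compare a stability condition with its twist along a path on which phases are monotone. Our path is a straight line in the space of charges.

\begin{theorem}\label{th:vanish}
Let $\si=\si(f,g)$ be a geometric stability condition. Assume that, for some $\kappa$ with $|\kappa|\le k/2$, we have $q\ge0$ on $\mu_\om$-stable sheaves. Then
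\[
\Hom(E\ts L,F)=0
\]
for all $\si$-semistable objects $E,F$ with $\phi(E)>\phi(F)$.
\end{theorem}
\begin{proof}
For $t\in\bR$, the charge $(f-te,\ g-tmr)$ and the form $e$ define the same quadratic form $q$. Fix $\eps>0$ and let
\[
f_t=f-te-\eps r,\qquad g_t=g-tmr .
\]
By Lemma~\ref{lm:bog}, the pairs $\si_t=\si(f_t,g_t)$ are geometric stability conditions, and the form $eg_t-mrf_t=q+\eps mr^2$ is non-negative on $\si_t$-semistable objects. The central charge $Z_t=-f_t+\bi g_t$ satisfies
\[
\operatorname{Im}(Z_t'\bar Z_t)=-(eg_t-mrf_t).
\]
By Theorem~\ref{th:tools}, the functions $t\mapsto\phi_t^-(E)$ are weakly decreasing.

Choose $s\in[-1,0]$ with $\kappa=(s+\frac12)k$. Composition with $-\ts L^{-1}$ acts on our linear forms by
\[
f\mapsto f-e+(\tfrac k2-\kappa)r,\qquad e\mapsto e-kr,\qquad g\mapsto g-mr .
\]
It therefore sends $(f_s,g_s)$ to $(f_{s+1},g_{s+1})$, which means that $-\ts L$ maps $\si_s$ to $\si_{s+1}$. For every $E\ne0$ we obtain
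\[
\phi_0^-(E\ts L)\ge\phi_{s+1}^-(E\ts L)=\phi_s^-(E)\ge\phi_0^-(E).
\]
Thus $\delta_L(\si_0)=0$. Letting $\eps\to0$, we conclude that $\delta_L(\si)=0$.
\end{proof}

\begin{theorem}\label{th:converse}
Let $k=\kappa=0$, and let $\si=\si(f,g)$ be a geometric stability condition with $\delta_L(\si)=0$. Then $q\ge0$ on $\mu_\om$-stable sheaves.
\end{theorem}
\begin{proof}
We first show that $q(E)\ge0$ for $\si$-semistable $E\in\cA$. As in Lemma~\ref{lm:bog}, we can assume that $g(E)>0$ and $f(E)=0$, and we need $e(E)\ge0$. Let $U=H^0(E)$ and $V=H^{-1}(E)$. For $n\ge0$, the objects $U\ts L^n$ and $V\ts L^{-n}[1]$ lie in $\cA$. By \eqref{delta}, the HN slopes of the first are non-negative and those of the second are non-positive. Hence
\[
f(U)+ne(U)\ge0,\qquad f(V)-ne(V)\ge0\qquad\forall n\ge0 .
\]
This implies $e(U)\ge0\ge e(V)$, and so $e(E)\ge0$.

We can assume that $\si=\si_{\be,\om,a}$. For $a'\ge a$, the restriction of $q$ to the kernel of the central charge of $\si_{\be,\om,a'}$ is $-m(a'-a)r^2\le0$. By Theorem~\ref{th:tools}, we have $q\ge0$ on $\si_{\be,\om,a'}$-semistable objects. A $\mu_\om$-stable sheaf $M$ of slope greater than $b$ is such an object for $a'\gg0$, see \cite[Prop.~14.2]{Bri08} and \cite[\S6.6]{Moz}. The case of an arbitrary slope follows, as $q(M\ts L)=q(M)$.
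\end{proof}

\subsection{Surfaces with nef anticanonical bundle}
We will need the following standard facts.

\begin{lemma}\label{lm:class}
Let $-K$ be nef and $K\not\equiv0$. Then $X$ is rational or is a $\bP^1$-bundle over an elliptic curve, and $-K$ is numerically equivalent to an effective divisor.
\end{lemma}
\begin{proof}
The first claim follows from the classification of surfaces, since $K\om<0$ and $K^2\ge0$. If $X$ is rational, then $h^0(-K)\ge1+K^2$. If $\pi$ is a $\bP^1$-bundle over an elliptic curve, then $\pi_*\cO(-K)$ has rank $3$ and degree $0$. Such a bundle has a section after a twist by a suitable line bundle of degree $0$ \cite{Ati}.
\end{proof}

Let $L=-K$. Any real divisor can be written as $x=\tau L+x_0$ with $\om x_0=0$, and then
\[
\|x\|^2=\frac{2(Lx)(\om x)}{L\om}-x^2=k\tau^2-x_0^2 .
\]
So $\|\cdot\|$ is a norm if $k>0$, and a seminorm with kernel $\bR K$ if $k=0$. Let $d(\be)$ be the distance from $\be$ to the lattice $N^1(X)$ in this seminorm, and let $D(\be,\om)$ be defined by \eqref{D}.

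\begin{theorem}\label{th:main1}
Let $-K$ be nef and $K\not\equiv0$.
\begin{enumerate}
\item If $2a+D(\be,\om)>0$, then $\si_{\be,\om,a}$ is a geometric stability condition.
\item A geometric stability condition $\si_{\be,\om,a}$ with $2a+D(\be,\om)\ge0$ has global dimension~$2$. If $K^2=0$, then this inequality is also necessary.
\item If $X$ is rational, then $\min\{\frac34,d(\be)^2\}\le D(\be,\om)\le d(\be)^2$. Otherwise $D(\be,\om)=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $\kappa=0$, $b=\om\be$ and a class of rank $r>0$, we have
\begin{equation}\label{qD}
\frac{2q}{mr^2}=\Big\|\frac{c_1}r-\be\Big\|^2+\frac\Delta{r^2}+2a .
\end{equation}
So (1) and (2) follow from Lemma~\ref{lm:bog}, Theorems~\ref{th:vanish} and~\ref{th:converse}, and \eqref{serre}.

Let $X$ be rational. The infimum in \eqref{D} over sheaves of rank one is $d(\be)^2$. A $\mu_\om$-stable sheaf $M$ has $\Ext^2(M,M)=0$, as $K\om<0$. Hence $r^2-\Delta(M)=\chi(M,M)\le1$, and $\Delta(M)/r^2\ge\frac34$ for $r\ge2$.

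Let $X$ be a $\bP^1$-bundle over an elliptic curve. By Lemma~\ref{lm:bog}(1) and \eqref{qD}, the infimum in \eqref{D} does not change if we allow semistable sheaves. The pullback of a stable bundle on the base is $\mu_\om$-semistable and has $\Delta=0$. Its class $c_1/r$ can be any rational multiple of the fiber, and these multiples are dense in $N^1(X)_\bR/\bR K$. Therefore $D(\be,\om)=0$.
\end{proof}

\section{Global dimension on the geometric chamber}\label{sec:gldim}

In this section $\iota:C\to X$ is a nonzero effective divisor numerically equivalent to $-K$, and $L=\cO(C)$. As before, we put $k=L^2$ and $m=L\om$. Let $\si=\si(f,g)$ be a geometric stability condition with heart $\cA$.

\subsection{Linked pairs}
Let $\iota^*$ denote the derived pullback. For $E\in\cA$, the sheaf $H^{-1}(E)$ is torsion-free, so $\iota^*E$ has cohomology only in degrees $-1$ and $0$. We put
\[
E_C=H^0(\iota^*E),\qquad E^C=H^{-1}(\iota^*E).
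\]
For $E,F\in\cA$ and a sheaf $G$ on $C$, adjunction and the formula $\iota^!F=\iota^*F\ts L[-1]$ give
\begin{equation}\label{adj}
\Hom(E,\iota_*G)=\Hom(E_C,G),\qquad \Hom(\iota_*G\ts L,F)=\Hom(G,F^C).
\end{equation}
We say that $(E,F)$ is a \emph{linked pair} if the space
\[
\Hom(E_C,F^C)=\Hom(E,\iota_*\iota^*F[-1])
\]
is nonzero. This notion does not depend on $f$. The right-hand side shows that, for any filtrations in $\cA$ of the objects of a linked pair, some pair of factors is linked.

\begin{lemma}\label{lm:linked}
Let $E$ and $F\in\cA$ be semistable objects with $\phi(E)>\phi(F)$. Then $\Hom(E\ts L,F)\ne0$ if and only if $E\in\cA$ and $(E,F)$ is linked.
\end{lemma}
\begin{proof}
We have $\Hom(E,F)=\Hom(E,F[-1])=0$. The triangle $F\ts L^{-1}\to F\to\iota_*\iota^*F$ then gives
\[
\Hom(E\ts L,F)\simeq\Hom(\iota^*E,\iota^*F[-1]).
\]
If $E\in\cA[j]$ with $j\ge1$, the last space vanishes for degree reasons.
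\end{proof}

\subsection{Monotonicity}

\begin{theorem}\label{th:monotone}
For fixed $\om,\be,b$, the global dimension of $\si(f,g)$ is a weakly decreasing function of $a$.
\end{theorem}
\begin{proof}
By continuity, we can assume that $\om$ and $b$ are rational, so that $g$ has discrete image. Let $\si_t$ be the stability condition with parameter $a=t$, and let $a_0<a_1$. Suppose that there is a linked pair of $\si_{a_1}$-semistable objects with phases $\psi_1>\psi_2$. By Lemma~\ref{lm:linked}, it is enough to show that $\delta_L(\si_{a_0})\ge\psi_1-\psi_2$.

Consider all triples $(E,F,t)$ such that $(E,F)$ is linked, $t\in[a_0,a_1]$ and
\begin{equation}\label{triple}
\phi_t^-(E)\ge\psi_1,\qquad \phi_t^+(F)\le\psi_2 .
\end{equation}
Choose one for which $g(E)+g(F)$ is minimal. Passing to stable factors, we can assume that $E$ and $F$ are $\si_t$-stable.

We claim that $r(E)\ge0\ge r(F)$. Let $E'$ be the image in $\cA$ of a nonzero map $E\to\iota_*F^C$. Then $E'$ is a sheaf, and $(E',F,t)$ is again one of our triples. If the kernel of $E\to E'$ were nonzero, it would have phase less than $\phi_t(E)\le1$, and we would get $g(E')<g(E)$. Hence $E=E'$ and $r(E)\ge0$. Similarly, let $F'$ be the image of a nonzero map $\iota_*E_C\ts L\to F$. Then $r(F')\le0$, and $(E,F',t)$ is one of our triples. Minimality gives $g(F/F')=0$, so $r(F/F')\le0$. This proves the claim.

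Consequently, as $t$ decreases, the slope $\nu(E)$ weakly increases and $\nu(F)$ weakly decreases. So \eqref{triple} persists as long as $E$ and $F$ remain semistable. Suppose that one of them ceases to be stable at some point of $[a_0,t]$, and consider the largest such point. There both objects are semistable. The one that is not stable has $g>0$, because the stable objects with $g=0$ do not depend on $a$. Its stable factors therefore have smaller values of $g$, and a linked pair of factors contradicts minimality. Hence $E$ and $F$ are $\si_{a_0}$-stable and satisfy \eqref{triple} at $a_0$. It remains to apply Lemma~\ref{lm:linked}.
\end{proof}

\begin{theorem}\label{th:main2}
Let $-K$ be nef. For every $c\ge2$, the space $\{\si\in\Geo(X):\gldim\si\le c\}$ is contractible. In particular, $\Geo_2(X)$ is contractible. We have $\Geo_2(X)=\Geo(X)$ if and only if $K\equiv0$.
\end{theorem}
\begin{proof}
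Let $a_*=1+(b-\om\be)^2/(2\om^2)$. In the coordinates of Theorem~\ref{th:dell}, the subset $\{a\ge a_*\}$ of $\Geo(X)$ is homeomorphic to a convex set. It consists of special stability conditions, so it lies in $\Geo_2(X)$. Move $a$ linearly to $\max\{a,a_*\}$. This retracts every sublevel set of $\gldim$ onto $\{a\ge a_*\}$, by Lemma~\ref{lm:class} and Theorem~\ref{th:monotone} if $K\not\equiv0$, and trivially if $K\equiv0$.

It remains to find a geometric stability condition of global dimension greater than $2$ when $K\not\equiv0$. Fix $\om$, and let
\[
f=\chi(\cO,-)-\eps r,\qquad 0<\eps<1,\qquad -m<b<0 .
\]
A $\mu_\om$-stable sheaf $M\not\simeq\cO$ with slope in $(-m,0]$ has $H^0(X,M)=H^2(X,M)=0$, so $f(M)\le-\eps r(M)$. Hence $\si=\si(f,g)$ is geometric.

Let $X$ be irrational. Then $\be=K/2$ and $a=\eps$. For $b\ne-m/2$ and small $\eps$, the number \eqref{normal} is negative, and $\gldim\si>2$ by Theorem~\ref{th:main1}.

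Let $X$ be rational. A nonzero subobject $U\subset\cO$ in $\cA$ is a torsion-free sheaf whose $\mu_\om$-stable factors have slopes in $(b,0]$. If $\cO$ is one of these factors, then $U\simeq\cO$, because $g(U)\le g(\cO)$. Otherwise $f(U)<0<f(\cO)$. So $\cO$ is $\si$-semistable. For small $|b|$ we have
\[
\nu^-(L)\le\nu(L)=\frac{1+k-\eps}{m-b}<\frac{1-\eps}{-b}=\nu(\cO),
\]
and $\delta_L(\si)>0$ by \eqref{delta}.
\end{proof}

\begin{remark}
For $X=\bP^2$ one should compare this with \cite{FLLQ}, where the global dimension is computed using the classification of exceptional triples. The idea of contracting stability spaces along the global dimension is due to Qiu \cite{Qiu}.
\end{remark}

\subsection{Bundles on an anticanonical curve}
Assume now that $C$ is smooth and connected, and hence has genus one. We will use the following facts \cite{Ati}. Simple bundles on $C$ are stable. Every nonzero bundle has a stable bundle as both a subbundle and a quotient. For stable bundles $G,G'$ we have
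\begin{equation}\label{ell}
\dim\Hom(G,G')=\begin{cases}1&G\simeq G',\\ r(G)r(G')\big(\mu(G')-\mu(G)\big)_+&G\not\simeq G',\end{cases}
\end{equation}
where $x_+=\max\{x,0\}$.

\begin{theorem}\label{th:formula}
Formula \eqref{formula} holds for every geometric stability condition $\si$. In particular, $\si(f,g)$ has global dimension $2$ if and only if
\begin{equation}\label{crit}
\nu^+(\iota_*G)\le\nu^-(\iota_*G\ts L)
\end{equation}
for all stable bundles $G$ on $C$.
\end{theorem}
\begin{proof}
Let $(E,F)$ be a linked pair of semistable objects with $\phi(E)>\phi(F)$. As $\phi(F)<1$, we have $\Hom(\cO_x,F)=0$ for all $x$, so $F^C$ is a vector bundle by \eqref{adj}. Let $G$ be a stable bundle that is both a subbundle and a quotient of the image of a nonzero map $E_C\to F^C$. By \eqref{adj}, there are nonzero maps $E\to\iota_*G$ and $\iota_*G\ts L\to F$. Hence
\[
\phi(E)-\phi(F)\le\phi^+(\iota_*G)-\phi^-(\iota_*G\ts L).
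\]

Conversely, let $G$ be stable, $E$ be the first HN factor of $\iota_*G$, and $F$ be the last HN factor of $\iota_*G\ts L$. Assume that $\phi(E)>\phi(F)$. Then $F^C$ is a vector bundle, and there are nonzero maps $E_C\to G$ and $G\to F^C$. So $E_C$ has a stable quotient bundle $G'$ that is either $G$ or has smaller slope. Likewise, $F^C$ contains a stable bundle $G''$ that is either $G$ or has larger slope. By \eqref{ell} we have $\Hom(G',G'')\ne0$, and the pair $(E,F)$ is linked. The theorem now follows from Lemma~\ref{lm:linked} and \eqref{serre}.
\end{proof}

To apply this criterion we need to bound the HN slopes of $\iota_*G$. Let $\cW$ be the set of $\mu_\om$-stable sheaves with slope in $(b,b+m]$, and let
\[
\la^+=\sup_{M\in\cW}\nu(M),\qquad \la^-=\inf_{M\in\cW}\nu(M\ts L^{-1}[1]).
\]

\begin{lemma}\label{lm:window}
For every stable bundle $G$ on $C$,
\[
\nu^+(\iota_*G)\le\max\{\nu(\iota_*G),\la^+\},\qquad
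\nu^-(\iota_*G)\ge\min\{\nu(\iota_*G),\la^-\}.
\]
In particular, \eqref{crit} holds if $k\ge0$ and either $\nu(\iota_*G\ts L)\ge\la^+$ or $\nu(\iota_*G)\le\la^-$.
\end{lemma}
\begin{proof}
An exact sequence $0\to U\to\iota_*G\to F\to0$ in $\cA$ gives an exact sequence of sheaves
\[
0\to V\to U\to\iota_*G\to H^0(F)\to0,\qquad V=H^{-1}(F).
\]
As $V$ is torsion-free, the torsion subsheaf $U_0\subset U$ embeds into $\iota_*G$. For sheaves on $C$, the slope $\nu$ is $\mu/m$ plus a constant. Hence $\nu(U_0)\le\nu(\iota_*G)\le\nu(H^0F)$, whenever these sheaves are nonzero.

Let $U'=U/U_0$. Multiplication by the equation of $C$ gives inclusions $U'\ts L^{-1}\subset V\subset U'$ of sheaves of the same rank. If this rank is positive, then
\[
\mu_\om^+(U')\le\mu_\om^+(V)+m\le b+m,\qquad \mu_\om^-(V)\ge\mu_\om^-(U')-m>b-m .
\]
So the $\mu_\om$-stable factors of $U'$ and of $V\ts L$ belong to $\cW$. This gives $\nu(U')\le\la^+$ and $\nu(V[1])\ge\la^-$, and the two bounds follow.

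For the last claim, note that $\nu(\iota_*G\ts L)=\nu(\iota_*G)+k/m$. If this number is at least $\la^+$, then $\iota_*G\ts L$ is semistable and its slope is at least $\nu^+(\iota_*G)$. If $\nu(\iota_*G)\le\la^-$, then $\iota_*G$ is semistable and its slope is at most $\nu^-(\iota_*G\ts L)$.
\end{proof}

\section{Quiver hearts and stability data}\label{sec:quiver}

\subsection{Exceptional collections}
Let $L=\cO(-K)$ be nef. Let $P_1,\dots,P_n$ be a full strong exceptional collection of vector bundles on $X$ such that $T=\bigoplus_iP_i$ satisfies
\begin{equation}\label{tilt}
\Ext^{>0}(T,T\ts L^j)=0\qquad\forall j\ge0 .
\end{equation}
This is the assumption of \cite[\S8.1]{Moz}; it says that $T$ pulls back to a tilting bundle on the total space of the canonical bundle. Let $\Lambda=\End(T)^{\rm op}$ and
\[
\cB=\{E:\Hom(T,E[j])=0\ \ \forall j\ne0\}\simeq\mmod\Lambda .
\]
The simple objects $S_i$ of $\cB$ satisfy $\chi(P_i,S_j)=\delta_{ij}$.

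\begin{remark}
Nothing is lost by considering only vector bundles. If the heart of a tilting complex contains all the sheaves $\cO_x$, then the complex is a vector bundle.

Moreover, $X$ is automatically a weak del Pezzo surface, that is, $k=K^2>0$ (cf.~\cite{Chan}). Indeed, $H^1(X,\cO)$ is a summand of $\Ext^1(T,T)=0$, and $K$ is not torsion since $\Ext^2(T,T\ts L^{-1})\ne0$. So $X$ is rational. If $k=0$, a nonzero section of $L$ induces an injection $\Hom(T,T)\to\Hom(T,T\ts L)$ of spaces of equal dimension. As $T$ is a generator, $T\to T\ts L$ would be an isomorphism, which is absurd.
\end{remark}

We fix a smooth connected curve $C\in|-K|$, which exists on every weak del Pezzo surface. Let $G_i=P_i|_C$, $r_i=r(P_i)$ and $\mu_i=\mu(G_i)=\mu_L(P_i)$. The next lemma is well known for del Pezzo surfaces.

\begin{lemma}[Cf.~\cite{KO,BS}]\label{lm:exc}
The bundles $G_i$ are stable and pairwise non-isomorphic, and $\Ext^1(G_j,G_i\ts L)=0$ for all $i,j$. We have $\mu_1\le\dots\le\mu_n\le\mu_1+k$ and
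\begin{equation}\label{gram}
\chi(P_i,P_j)=\delta_{ij}+r_ir_j(\mu_j-\mu_i)_+ .
\end{equation}
For every ample $\om_1$ and all small $\eps\ge0$, the bundles $P_i$ are slope-stable with respect to $L+\eps\om_1$. The algebra $\Lambda$ has global dimension at most $2$.
\end{lemma}
\begin{proof}
By Serre duality, $\Ext^j(T,T\ts L^{-1})=0$ for $j=0,1$. So $\End(T)\simeq\End(T|_C)$, and the $G_i$ are simple and pairwise non-isomorphic. Now \eqref{ell} gives \eqref{gram} and the order of the slopes. The space $\Ext^1(T|_C,T|_C\ts L)$ sits in an exact sequence between $\Ext^1(T,T\ts L)=0$ and $\Ext^2(T,T)=0$. It vanishes, and this implies $\mu_n\le\mu_1+k$.

A nonzero torsion-free quotient of $P_i$ of smaller rank restricts to a quotient of $G_i$. So its $\mu_L$-slope is at least $\mu_i+1/r_i^2$. Its $\mu_{\om_1}$-slope is at least $\mu_{\om_1}^-(P_i)$, and stability follows.

Finally, $\Lambda$ has finite global dimension, and $T\ts L^{-1}[2]$ is an injective cogenerator of $\cB$. The global dimension is the largest $j$ for which $\Hom(T\ts L^{-1}[2],T[j])=\Ext^{j-2}(T,T\ts L)$ is nonzero.
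\end{proof}

\subsection{Geometric hearts}
Let us call a pair $(\om,b)$ \emph{admissible} if $\om$ is ample and
\[
\mu_\om^+(T\ts L^{-1})<b<\mu_\om^-(T).
\]
An admissible pair exists if and only if \eqref{star} holds for some ample $\om$.

\begin{lemma}\label{lm:heart}
\leavevmode
\begin{enumerate}
\item Let $(\om,b)$ be admissible and $f=\sum_iw_i\chi(P_i,-)$, where $w_i>0$ and $\sum_iw_ir_i=1$. Then $\si(f,g)$ is a geometric stability condition, and its slicing satisfies $\cP_{(1/2,3/2]}=\cB$.
\item Let $\si(f,g)$ be a geometric stability condition with $\cP_{(\psi,\psi+1]}=\cB$ for some $\psi$. Then $T\in\cP_{(\psi,1]}\subset\cA$ and $T\ts L^{-1}[1]\in\cP_{(0,\psi]}\subset\cA$. In particular, \eqref{star} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The objects $T$ and $T\ts L^{-1}[1]$ lie in $\cA$. By Serre duality, $\Hom(T,E[j])=0$ for $E\in\cA$ and $j\ne0,1$. Thus $\cA\subset\langle\cB,\cB[-1]\rangle$, or equivalently $\cB\subset\langle\cA[1],\cA\rangle$. Let $E$ be a nonzero subobject of $\cO_x$ in $\cB$. The long exact sequence of $\cA$-cohomology shows that $E\in\cA$, so $g(E)\ge0$. The same is true after a small change of $b$. Hence $g(E)=0$ implies $r(E)=0$. In this case $E$ is a sheaf of finite length, and a comparison of dimension vectors gives $E=\cO_x$.

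The form $f$ is positive on the nonzero objects of the finite length category $\cB$. So there is a stability condition with central charge $-f+\bi g$ and $\cP_{(1/2,3/2]}=\cB$. We have just shown that all the sheaves $\cO_x$ are stable of phase $1$. By Theorem~\ref{th:dell}, this stability condition is $\si(f,g)$.

(2) As $\cO_x\in\cB$, we have $0\le\psi<1$. The claim follows because $T$ and $T\ts L^{-1}[2]$ lie in $\cB$, while $\Coh X\subset\cP_{(-1,1]}$.
\end{proof}

\begin{lemma}\label{lm:adm}
An admissible pair exists if $\mu_n-\mu_1<k$, or if $X$ is a del Pezzo surface.
\end{lemma}
\begin{proof}
In the first case, Lemma~\ref{lm:exc} shows that $\om=L+\eps\om_1$ satisfies \eqref{star} for any ample $\om_1$ and small $\eps>0$. Let $\mu_n-\mu_1=k$ and let $L$ be ample. Consider the bundles $P_i$ with $\mu_i=\mu_1$ and the bundles $P_j\ts L^{-1}$ with $\mu_j=\mu_n$. They all have the same $\mu_L$-slope. By \eqref{skew}, \eqref{gram} and Serre duality, their classes are orthonormal with respect to $\chi$. Since $\chi(\cO_x,\cO_x)=0$, no nontrivial linear combination of them is a multiple of $[\cO_x]$. In other words, their vectors $(r,c_1)$ are linearly independent.

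Hence some form $\om_1c_1-b_1r$ is positive on the bundles of the first kind and negative on those of the second kind. Adding a large multiple of $Lc_1-\mu_1r$, we can make $\om_1$ ample. Then $\om=L+\eps\om_1$ satisfies \eqref{star} for small $\eps>0$.
\end{proof}

\subsection{Construction of stability conditions}
We now choose the weights in Lemma~\ref{lm:heart}. Let
\[
b_0=\tfrac12(\mu_1+\mu_n-k),\qquad y_i=\mu_i-b_0\in[0,k].
\]
Let $I_-$, $I_0$ and $I_+$ be the sets of indices with $y_i=0$, $0<y_i<k$ and $y_i=k$ respectively. The sets $I_\pm$ are empty if $\mu_n-\mu_1<k$. Consider the Green function of the interval $[0,k]$,
\begin{equation}\label{green}
\Gamma(y,z)=\frac{z(k-y)}k-(z-y)_+=\frac{\min\{y,z\}\,(k-\max\{y,z\})}k\ge0 .
\end{equation}

\begin{lemma}\label{lm:PF}
There are numbers $p_i$, positive for $i\in I_0$ and zero otherwise, with $\sum_ip_ir_i=1$ and the following property. The form $f_0=\sum_ip_i\chi(P_i,-)$ and the number $\la=1-\frac1k\sum_ip_ir_iy_i\in(0,1)$ satisfy
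\[
f_0(P_j)\le\la r_jy_j\qquad\forall j .
\]
\end{lemma}
\begin{proof}
The symmetric matrix $N=(r_ir_j\Gamma(y_i,y_j))_{ij}$ has positive entries on $I_0\times I_0$ and zero entries elsewhere. Write $[\cO_x]=\sum_iv_i[P_i]$. Then $\sum_iv_ir_i=\sum_iv_ir_iy_i=0$. Using \eqref{gram} and $\chi(\cO_x,\cO_x)=0$, we obtain
\[
v^tNv=-\sum_{i,j}v_iv_jr_ir_j(y_j-y_i)_+=\sum_iv_i^2 .
\]
So the largest eigenvalue of $N$ is at least $1$, and in particular $I_0\ne\emptyset$. Let $p$ be the Perron--Frobenius eigenvector of the block $I_0\times I_0$, extended by zero and normalized by $\sum_ip_ir_i=1$. By \eqref{gram} and \eqref{green},
\[
f_0(P_j)=p_j-(Np)_j+\la r_jy_j\le\la r_jy_j .\qedhere
\]
\end{proof}

Fix an admissible pair $(\om_1,b_1)$. For small $\eps>0$, let
\[
\om=L+\eps\om_1,\qquad b=b_0+\eps b_1,\qquad g=\om c_1-br .
\]
The bundles $P_i$ are $\mu_\om$-stable, and the pair $(\om,b)$ is admissible. We have $m=k+O(\eps)$ and $\mu_\om(P_i)-b=y_i+O(\eps)$. Here and below, the implied constants depend only on $T,\om_1,b_1$. By \eqref{gram} and Serre duality, $[S_i]=[P_i]$ for $i\in I_-$ and $[S_i]=[P_i\ts L^{-1}]$ for $i\in I_+$. So $g(S_i)$ is positive for $i\in I_-$, negative for $i\in I_+$, and $O(\eps)$ in both cases. We define
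\begin{equation}\label{f}
f=\sum_iw_i\chi(P_i,-),\qquad
w_i=\begin{cases}\eps|g(S_i)|&i\in I_-\cup I_+,\\ cp_i&i\in I_0,\end{cases}
\end{equation}
where $c=1+O(\eps^2)$ is determined by $\sum_iw_ir_i=1$. By Lemma~\ref{lm:heart}, $\si(f,g)$ is a geometric stability condition. We also put
\[
y_*=\min_{i\in I_0}\min\{y_i,k-y_i\}>0 .
\]

The next lemma rests on Euler characteristic inequalities of the kind used by Dr\'ezet and Le Potier \cite{DLP}.

\begin{lemma}\label{lm:estimate}
For the above stability condition, $\la^+\le\la+O(\eps)$ and $\la^-\ge\la-1-O(\eps)$.
\end{lemma}
\begin{proof}
Let $M\in\cW$ have rank $r$, and put $M'=M\ts L^{-1}$, $y=\mu_\om(M)-b\in(0,m]$ and $z=\mu_L(M)-b_0$. We have to prove that
\begin{equation}\label{goal}
f(M)\le(\la+O(\eps))\,ry,\qquad f(M')\le(1-\la+O(\eps))\,r(m-y).
\end{equation}
We can assume that $f(M)>0$ or $f(M')>0$. Then $c_1(M)/r$ is bounded independently of $M$ and $\eps$, by Lemma~\ref{lm:bounded} and $L^2>0$. It follows that $z=y+O(\eps)$. By the Bogomolov inequality, $\chi(P_i,M)/r$ and $\chi(P_i,M')/r=\chi(M,P_i)/r$ are bounded above.

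Admissibility and Serre duality give $\Ext^2(P_i,M)=\Ext^2(M,P_i)=0$. For $M\not\simeq P_i$, stability therefore implies
\begin{equation}\label{dlp}
\begin{aligned}
\chi(P_i,M)&\le0\quad\text{if }\mu_\om(M)\le\mu_\om(P_i),\\
\chi(M,P_i)&\le0\quad\text{if }\mu_\om(M)>\mu_\om(P_i).
\end{aligned}
\end{equation}
In the case of equal slopes we use that $P_i$ is locally free, so that a nonzero map $P_i\to M$ is an isomorphism. By \eqref{skew},
\begin{equation}\label{skew2}
\chi(P_i,M)-\chi(M,P_i)=r_ir(z-y_i).
\end{equation}
Hence $\chi(P_i,M)\le r_ir(z-y_i)_+$ for $M\not\simeq P_i$. The number $z$ is within $O(\eps)$ of $[0,k]$. So if $M$ is not one of the $P_i$, then \eqref{green} gives
\[
f_0(M)\le r(\la y+O(\eps)).
\]
If $M$ is one of the $P_i$, the same bound holds by Lemma~\ref{lm:PF}. By \eqref{skew2},
\[
f_0(M')=f_0(M)-r\big(z-(1-\la)k\big)\le r\big((1-\la)(m-y)+O(\eps)\big).
\]
Both bounds remain true with $f$ in place of $f_0$. This proves the first inequality in \eqref{goal} for $y\ge y_*/2$, and the second one for $m-y\ge y_*/2$.

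Let $y<y_*/2$. By \eqref{dlp}, $\chi(P_i,M)$ can be positive only if $\mu_\om(P_i)\le\mu_\om(M)$. For small $\eps$ this forces $i\in I_-$ and $g(S_i)\le r_iy$. Then $w_i\le\eps r_iy$, and we get $f(M)\le O(\eps)\,ry$.

Let $m-y<y_*/2$. Now $\chi(P_i,M')=\chi(M,P_i)$ can be positive only if $\mu_\om(M)\le\mu_\om(P_i)$. This forces $i\in I_+$ and $|g(S_i)|\le r_i(m-y)$, and we get $f(M')\le O(\eps)\,r(m-y)$.
\end{proof}

\begin{theorem}\label{th:main3}
The following conditions are equivalent.
\begin{enumerate}
\item $\cB$ is the heart of a geometric stability condition of global dimension $2$.
\item $\cB$ is the heart of a geometric stability condition.
\item Some ample class $\om$ satisfies $\mu_\om^+(T)-\mu_\om^-(T)<-K\om$.
\end{enumerate}
They hold if $X$ is a del Pezzo surface, and also if $\mu_n-\mu_1<K^2$.
\end{theorem}
\begin{proof}
In view of Lemmas~\ref{lm:heart} and~\ref{lm:adm}, we only need to show that (3) implies (1). Let $\si=\si(f,g)$ be defined by \eqref{f}. Its rotation by the phase $\frac12$ has heart $\cB$. We will verify \eqref{crit} for small $\eps$.

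Let $G$ be a stable bundle on $C$ and $s=\mu(G)-b_0$. Since $\chi(P_i,\iota_*G)=r_ir(G)(s-y_i)$, we have
\[
\nu(\iota_*G)=\frac{s-(1-\la)k+O(\eps)}m,\qquad
\nu(\iota_*G\ts L)=\frac{s+\la k+O(\eps)}m .
\]
By Lemma~\ref{lm:estimate}, we can choose $\eps$ so small that $\nu(\iota_*G\ts L)\ge\la^+$ whenever $s\ge y_*$, and $\nu(\iota_*G)\le\la^-$ whenever $s\le-y_*$. In these two cases \eqref{crit} follows from Lemma~\ref{lm:window}.

Let $|s|<y_*$. For small $\eps$ we have $f(S_i)=w_i\ge\eps|g(S_i)|$ for all $i$. So $f\ge\eps|g|$ on $\cB$, and no semistable object of $\cA$ has slope in $(-\eps,\eps)$. For $E\in\cA$, the part of the HN filtration with positive slopes is the module $\Hom(T,E)$, and the remaining part is a shift of the module $\Hom(T,E[1])$. Consider the modules
\[
H_-=\Hom(T,\iota_*G)=\bigoplus_i\Hom(G_i,G),\quad
H_+=\Ext^1(T,\iota_*G\ts L)=\bigoplus_j\Hom(G\ts L,G_j)^* .
\]
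As $|s|<y_*$, the module $H_-$ has only composition factors $S_i$ with $i\in I_-$, and on these $f=\eps g$. Therefore $\nu^+(\iota_*G)=\eps$ if $H_-\ne0$, and $\nu^+(\iota_*G)\le-\eps$ if $H_-=0$. Similarly, $H_+$ has only composition factors $S_j$ with $j\in I_+$, and on these $f=-\eps g$. Therefore $\nu^-(\iota_*G\ts L)=-\eps$ if $H_+\ne0$, and $\nu^-(\iota_*G\ts L)\ge\eps$ if $H_+=0$.

So \eqref{crit} holds unless both modules are nonzero. In that case $s=0$, $G\simeq G_i$ and $G\ts L\simeq G_j$ for some $i\in I_-$ and $j\in I_+$. This contradicts $\Ext^1(G_j,G_i\ts L)=0$. By Theorem~\ref{th:formula}, we conclude that $\gldim\si=2$.
\end{proof}

\begin{remark}
If $\mu_n-\mu_1=K^2$, we can remove the bundles $P_i$ with $i\in I_-$ and append the bundles $P_i\ts L$ at the end. The result is another thread of the same helix. It satisfies \eqref{tilt}, because $\Ext^{>0}(P_i\ts L,P_l)$ is dual to $\Ext^{<2}(P_l,P_i)=0$ for $i\in I_-$ and $l\notin I_-$. Its slopes differ by less than $K^2$. Thus every such helix has a thread satisfying the conditions of the theorem.
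\end{remark}

\subsection{Comparison of stability data}
Write $\Lambda$ as the path algebra of an acyclic quiver $Q'$ modulo a minimal set of relations. For each relation $\rho$, add an arrow $c_\rho$ in the opposite direction. We obtain a quiver $Q$ with the potential $W=\sum_\rho c_\rho\rho$, and $\Lambda$ is its partial Jacobian algebra for the cut $I=\{c_\rho\}$ (cf.~\cite[\S6]{Kel}).

Let us recall the two kinds of stability data from \cite[\S5.5, \S8.4]{Moz}. They are collections of series in the completed quantum torus, indexed by the rays $\ell\subset\bC$:
\begin{align*}
A_{\si,\ell}&=1+\sum_{Z(d)\in\ell}\bL^{\chi(d,d)/2}\,[\mathcal M_\si(d)]\,x^d,\\
A^{Q,W}_{Z,\ell}&=1+\sum_{Z(d)\in\ell}\bL^{\chi_Q(d,d)/2}\,\frac{[R_Z(Q,d),\tr W]}{[\GL_d]}\,x^d .
\end{align*}
Here $\bL$ is the Lefschetz motive, $\mathcal M_\si(d)$ is the stack of $\si$-semistable objects of class $d$, and $\chi_Q$ is the Euler form of $Q$. The last numerator is the exponential motivic class of the space of $Z$-semistable representations of $Q$. We identify numerical classes on $X$ with dimension vectors.

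\begin{theorem}\label{th:compat}
Assume that the conditions of Theorem~\ref{th:main3} hold, for example that $X$ is a del Pezzo surface. Then there is $\si=(Z,\cP)\in\Geo_2(X)$ with heart $\mmod\Lambda$ such that
\[
A_{\si,\ell}=A^{Q,W}_{Z,\ell}
\]
for all rays $\ell$ in the upper half-plane. These series determine, by the wall-crossing formula, the stability data of every point of $\Geo_2(X)$, and in particular of every special geometric stability condition.
\end{theorem}
\begin{proof}
Take $\si$ from Theorem~\ref{th:main3}(1). We follow the argument given for $\bP^2$ in \cite[\S8.5]{Moz}. Let $\gamma(d,d')=\sum_{(i\to j)\in I}d_id'_j$. As $Q'$ is acyclic and $\Lambda$ has global dimension at most $2$, the Euler form of $\Lambda$ is obtained by counting vertices, arrows and minimal relations \cite{Bon}. This gives
\[
\chi(d,d')=\chi_{Q'}(d,d')+\gamma(d',d)=\chi_Q(d,d')+\gamma(d,d')+\gamma(d',d).
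\]
So the two quantum tori coincide. Let $R(Q,d)$ and $R(\Lambda,d)$ be the spaces of all representations. Dimensional reduction \cite[\S8.4]{Moz} gives $[R(Q,d),\tr W]=\bL^{\gamma(d,d)}[R(\Lambda,d)]$, and therefore
\[
\sum_d\bL^{\chi(d,d)/2}\frac{[R(\Lambda,d)]}{[\GL_d]}x^d=
\sum_d\bL^{\chi_Q(d,d)/2}\frac{[R(Q,d),\tr W]}{[\GL_d]}x^d .
\]
The right side is the clockwise product of the series $A^{Q,W}_{Z,\ell}$ \cite[\S8.4]{Moz}. Since $\gldim\si=2$, the left side is the clockwise product of the series $A_{\si,\ell}$ \cite[\S5.4]{Moz}. Such a factorization is unique, which proves the first claim.

The openness and boundedness assumptions of \cite[\S5.3]{Moz} hold for special geometric stability conditions. They extend to the whole connected component of the stability space \cite[\S3]{Tod}, \cite[\S4]{PT}, and so to $\Geo(X)$. By \cite[\S5.6]{Moz}, the stability data form a continuous family over $\Geo_2(X)$. This space is path-connected by Theorem~\ref{th:main2}, so the family is determined by any one of its members \cite[\S4.5]{Moz}.
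\end{proof}

\subsection{Two counterexamples}
The first example shows that the stability condition in Theorem~\ref{th:compat} cannot always be chosen special.

\begin{example}\label{ex:F0}
On $X=\bP^1\times\bP^1$, consider the full strong exceptional collection
\[
\cO,\quad\cO(1,0),\quad\cO(1,1),\quad\cO(2,1).
\]
It satisfies \eqref{tilt}, and $Q$ is the oriented square with double arrows. Suppose that $\cB$ is the heart of a stability condition in the orbit of $\si_{\be,\om,a}$ with $a>0$. Let $V=\cO(2,1)\ts L^{-1}=\cO(0,-1)$. By Lemma~\ref{lm:heart}(2), the objects $\cO$ and $V[1]$ lie in $\cA$, and $\nu(\cO)>\nu(V[1])$.

Now form $e$, $m$ and $q$ as in \eqref{q}, using the nef class $\cO(0,1)$ and $\kappa=0$. Formula \eqref{qD} is valid for any nonzero nef class, with the corresponding seminorm. It shows that $q(\cO)>0$ and $q(V)>0$. The class $\cO(0,1)$ has square zero, so $e(\cO)=e(V)$. We obtain the contradiction
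\[
\nu(\cO)<e(\cO)/m=e(V)/m<\nu(V[1]).
\]
The other threads of this helix differ from the given one by twists and by the exchange of the two factors. So the conclusion applies to all of them.
\end{example}

The second example shows that \eqref{star} can fail on a weak del Pezzo surface.

\begin{example}
Let the group of order two act on $Y=\bP^1\times\bP^1$ by $(u,v)\mapsto(-u,-v)$, and let $\zeta$ be its nontrivial character. The minimal resolution $X$ of the quotient is a weak del Pezzo surface of degree $4$, with $(-2)$-curves $R_1,\dots,R_4$. The blow-up of $Y$ at the four fixed points is a double cover of $X$. Pulling back to this cover, pushing forward to $X$ and taking invariants gives the McKay equivalence \cite{KV,BKR}. It sends equivariant line bundles to line bundles and commutes with the twist by the canonical bundle. It sends $\cO_Y$ to $\cO_X$ and $\cO_Y\ts\zeta$ to $\cO_X(-R)$, where $2R\sim\sum_iR_i$.

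The eight equivariant line bundles of bidegrees $(0,0),(1,0),(0,1),(1,1)$ form a full strong exceptional collection. Remove $\cO_Y$ and append $\cO(-K_Y)$ at the end. The new collection is again full and strong. All its bidegrees lie in $[0,2]^2$, so its image on $X$ satisfies \eqref{tilt}. We have $P_1=\cO(-R)$ and $P_8=\cO(-K)$, hence
\[
\mu_\om(P_8)-\mu_\om(P_1)=-K\om+R\om>-K\om
\]
for every ample $\om$. By Theorem~\ref{th:main3}, no geometric stability condition has this heart.
\end{example}

\end{document}
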